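# On the non-symmetric coupling method for electromagnetic scattering on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the coupling of edge elements with the electric field integral equation, which is the Johnson–Nédélec coupling for the time-harmonic Maxwell equations. We prove stability and quasi-optimality on every Lipschitz polyhedron, for sufficiently fine shape-regular volume and surface meshes that need not be related to each other. The materials may be rough, anisotropic, and lossy. It suffices that the real parts of $\varepsilon$ and $\mu^{-1}$ are uniformly positive, and at least $1/4$ near the coupling boundary. For homogeneous scatterers we find the exact condition: the method is stable for all discretely compact approximations if and only if $\varepsilon$ and $\mu^{-1}$ avoid two explicit compact convex sets. These sets are determined by the essential spectrum of the Laplace double layer operator. The proof rests on an energy argument and does not use compactness of a double layer operator.

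## 1. Introduction

We study the coupling of finite elements with a single boundary integral equation for electromagnetic scattering. Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$, outer normal $\mathbf n$, and exterior $\Omega^+$. The model problem asks for fields $E$ and $E^s$ with

$$\operatorname{curl}\nu\operatorname{curl}E-k^2\varepsilon E=J\quad\text{in }\Omega,\tag{1}$$

$$\operatorname{curl}\operatorname{curl}E^s-k^2E^s=0\quad\text{in }\Omega^+,\tag{2}$$

subject to the transmission and radiation conditions

$$E\times\mathbf n=(E^s+E^i)\times\mathbf n\quad\text{on }\Gamma,\tag{3}$$

$$(\nu\operatorname{curl}E)\times\mathbf n=\operatorname{curl}(E^s+E^i)\times\mathbf n\quad\text{on }\Gamma,\tag{4}$$

$$\operatorname{curl}E^s\times x/|x|-ikE^s=o(|x|^{-1})\quad\text{as }|x|\to\infty.\tag{5}$$

Here $k>0$ is the wave number, $\varepsilon$ is the relative permittivity, and $\nu=\mu^{-1}$ is the inverse relative permeability. The data are a source $J\in L^2(\Omega)^3$ and an incident field $E^i$ that solves the vacuum equation near $\overline\Omega$.

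Combining the weak form of (1) with the electric field integral equation gives the basic finite element–boundary integral method of computational electromagnetics; see, e.g., [SJS+98]. It is the Maxwell version of the non-symmetric coupling of Johnson and Nédélec [JN80], whose analysis treats the double layer operator as a compact perturbation. This requires a smooth boundary, and so do the early analyses of Maxwell couplings [dLB95, AN99].

Hiptmair [Hip03] reached Lipschitz polyhedra by passing to Costabel's symmetric coupling, in which a second integral equation cancels the double layer terms. Hiptmair and Meury [HM08] removed its spurious resonances. The recent overview in [NLC26] names no other coupling that has been analyzed for (1)–(5) on non-smooth interfaces. To our knowledge, convergence of the non-symmetric method on polyhedra has remained open, even for a homogeneous dielectric cube.

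For the Laplacian, Sayas [Say09] and Steinbach [Ste11] discovered that the double layer term is controlled by the interior energy. This yields stability for diffusion coefficients of at least $1/4$; see [AFF+13, OS13, Fer23] for refinements. Elasmi, Erath, and Kurz [EEK21] treated magnetostatics, where only one energy is present. Egger, Erath, and Schorr [EES18] carried the argument over to a parabolic-elliptic problem. They need the energy estimate only up to lower order terms. It passes to arbitrary pairs of subspaces, and quasi-optimality then follows from stability and consistency, without duality. We adopt this strategy.

The obstacle is that the magnetic and electric energies enter (1) with opposite signs, and neither is of lower order. There is thus no Gårding inequality. We separate the two energies by Hodge-type splittings, as is customary for Maxwell's equations [BCSc02, HS02, BH03]. The double layer terms that survive the splitting are not compact and do not cancel. We show that the magnetic and the electric terms have the same structure, and that one energy argument controls both. Our results are the following.

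- On every Lipschitz polyhedron, the coupling of Nédélec and Raviart–Thomas elements is quasi-optimal on all sufficiently fine shape-regular meshes (Theorem 13). Neither the two meshes nor the two degrees have to match. It suffices that $\operatorname{Re}\varepsilon$ and $\operatorname{Re}\nu$ are uniformly positive in $\Omega$ and at least $1/4$ near $\Gamma$. Interior resonances are either excluded or removed by a compact term.
- For constant coefficients on any Lipschitz domain, stability for all discretely compact approximations is equivalent to $\varepsilon\notin\mathcal N_{\rm e}$ and $\nu\notin\mathcal N_{\rm m}$, with two explicit convex sets (Corollary 11). For smooth $\Gamma$, both sets reduce to $[-1,0]$.

Section 2 sets up the weak formulation, and Section 3 contains the energy argument. Stability of Galerkin approximations is proved in Section 4, and necessity of the material condition in Section 5. Section 6 treats finite and boundary elements, and Section 7 gives examples.

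## 2. Notation and weak formulation

### 2.1. Notation and basic assumptions

We assume that

**(A1)** $\Omega$ is a bounded Lipschitz domain with connected boundary, $k>0$, and $\varepsilon,\nu\in L^\infty(\Omega;\mathbb C^{3\times3})$.

**(A2)** Problem (1)–(5) with $J=0$ and $E^i=0$ has only the trivial solution.

Assumption (A2) holds, for instance, for uniformly positive piecewise Lipschitz scalar coefficients [HL96]. By Rellich's lemma and analyticity, it also holds for non-zero constants with $\operatorname{Im}\varepsilon\ge0\ge\operatorname{Im}\nu$.

We write $(u,v)_D=\int_Du\cdot\bar v$ and $\|u\|_D$ for the scalar product and norm of $L^2(D)$, and omit $D$ if $D=\mathbb R^3$. The duality pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $H^{-1}$ stands for $H^{-1}(\mathbb R^3)$. Our main spaces are

$$X=H(\operatorname{curl},\Omega),\qquad Y=\{\lambda\in (H^{-1})^3:\ \operatorname{div}\lambda\in H^{-1},\ \operatorname{supp}\lambda\subset\Gamma\},$$

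with $\|\lambda\|_Y^2=\|\lambda\|_{H^{-1}}^2+\|\operatorname{div}\lambda\|_{H^{-1}}^2$. By the Fourier transform, this is the dual norm of $H(\operatorname{curl},\mathbb R^3)$. Hence $Y$ is the annihilator of the fields with vanishing tangential trace. By [BCSh02], it is the usual space $H^{-1/2}(\operatorname{div}_\Gamma,\Gamma)=\{v\times\mathbf n:v\in X\}$, on which $\operatorname{div}$ acts as the surface divergence. In particular, $\langle\lambda,v\rangle$ is defined for $v\in X$. Likewise, $H^{-1/2}(\Gamma)$ consists of the elements of $H^{-1}$ supported on $\Gamma$.

Let $G_k(x)=e^{ik|x|}/(4\pi|x|)$, and let $G_0$ be the Newton kernel. We use three standard facts.

**(F1)** There are bounded linear extension operators from $X$ to $H(\operatorname{curl},\mathbb R^3)$ and from $H^1(\Omega)$ to $H^1(\mathbb R^3)$. There is a bounded linear map $R:X\to H^1(\Omega)^3$ with $v-Rv\in\nabla H^1(\Omega)$ for all $v\in X$; see [Hip02, BCSh02].

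**(F2)** For $q\in H^{-1/2}(\Gamma)$ with $\langle q,1\rangle=0$, let $\phi$ be harmonic in $\Omega$ with $\partial_{\mathbf n}\phi=-q$. Then $\nabla\phi=\operatorname{curl}Z$ with $Z\in H^1(\Omega)^3$ depending linearly and continuously on $q$ [ABDG98, Theorem 3.4]. The field $Lq:=\mathbf n\times Z|_\Gamma$ lies in $Y$, and $\operatorname{div}Lq=q$. By compactness of the trace map, $q_n\rightharpoonup0$ implies $Lq_n\to0$ in $L^2(\Gamma)^3$, hence in $H^{-1}$.

**(F3)** Convolution with $G_k$ or $G_0$ maps elements of $H^{-1}$ with support in a fixed compact set continuously into $H^1_{\rm loc}$. If such elements $f_n$ converge weakly to zero, then $G_k*f_n\to0$ and $G_0*f_n\to0$ in $L^2_{\rm loc}$. Moreover $(G_k-G_0)*f_n\to0$ in $H^2_{\rm loc}$, because $-\Delta((G_k-G_0)*f_n)=k^2G_k*f_n$.

### 2.2. Preliminaries

Define the bilinear forms

$$a(u,v)=\int_\Omega\nu\operatorname{curl}u\cdot\operatorname{curl}v-k^2\varepsilon u\cdot v,\qquad b_D(u,v)=\int_D\operatorname{curl}u\cdot\operatorname{curl}v-k^2u\cdot v.$$

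If $u\in X$ solves the vacuum equation in $\Omega$, its Neumann trace $\gamma_Nu=\operatorname{curl}u\times\mathbf n\in Y$ is given by $\langle\gamma_Nu,v\rangle=b_\Omega(u,v)$. For compactly supported $f\in H(\operatorname{curl},\mathbb R^3)'$, the potential

$$\mathcal Sf=G_k*f+k^{-2}\nabla G_k*\operatorname{div}f\in H_{\rm loc}(\operatorname{curl},\mathbb R^3)$$

is the radiating solution of $\operatorname{curl}\operatorname{curl}u-k^2u=f$. It satisfies $\langle g,\mathcal Sf\rangle=\langle f,\mathcal Sg\rangle$.

Given $(E,\lambda)\in X\times Y$, set $f_E=b_\Omega(E,\cdot)$ and

$$w=\mathcal S(f_E-\lambda)-1_\Omega E.$$

This is the Stratton–Chu potential of the Cauchy data $(E,\lambda)$. Its restrictions $w^-$ to $\Omega$ and $w^+$ to $\Omega^+$ solve the vacuum equation, and $w^+$ is radiating. The definition gives

$$w^+\times\mathbf n=(w^-+E)\times\mathbf n,\qquad b_\Omega(w^-,v)+b_{\Omega^+}(w^+,v)=-\langle\lambda,v\rangle\tag{6}$$

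for compactly supported $v\in H(\operatorname{curl},\mathbb R^3)$. The symmetry of $\mathcal S$ gives

$$-\langle\xi,w^-\rangle=\langle\lambda,\mathcal S\xi\rangle+\langle\xi,E\rangle-b_\Omega(E,\mathcal S\xi)\qquad\text{for all }\xi\in Y.\tag{7}$$

### 2.3. Variational formulation

The electric field integral equation states that $w^-+E^i$ has zero tangential trace. It is not equivalent to the scattering problem if $k^2$ is an interior Maxwell eigenvalue. To cover these wave numbers too, we allow a compact regularization in the spirit of [BH04, HM08].

**(A3)** $M$ is a compact, Hermitian, positive semidefinite form on $Y$. Every non-zero $u\in H_0(\operatorname{curl},\Omega)$ with $\operatorname{curl}\operatorname{curl}u=k^2u$ satisfies $M(\gamma_Nu,\gamma_Nu)>0$.

If $k^2$ is not an eigenvalue, we may take $M=0$, which gives the classical method. A positive definite compact form works for all $k$, since a solution with zero Cauchy data vanishes. An example is $M(\lambda,\xi)=\langle\bar\xi,e^{-|\cdot|^2}*\lambda\rangle$.

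**Problem 1** (Variational problem). *Find $(E,\lambda)\in X\times Y$ such that*

$$\mathcal B(E,\lambda;v,\xi)=(J,v)_\Omega+\langle\bar\xi,E^i\rangle-iM(\gamma_NE^i,\xi)\tag{8}$$

*for all $(v,\xi)\in X\times Y$, where*

$$\mathcal B(E,\lambda;v,\xi)=a(E,\bar v)-\langle\lambda,\bar v\rangle+\langle\lambda,\mathcal S\bar\xi\rangle+\langle\bar\xi,E\rangle-b_\Omega(E,\mathcal S\bar\xi)+iM(\gamma_Nw^-,\xi).$$

**Remark 2.** The form $\mathcal B$ is bounded. For piecewise smooth arguments, the jump relations give

$$\langle\lambda,\mathcal S\xi\rangle=\int_\Gamma\int_\Gamma G_k(x-y)\big(\lambda(y)\cdot\xi(x)-k^{-2}\operatorname{div}_\Gamma\lambda(y)\operatorname{div}_\Gamma\xi(x)\big),$$

$$\langle\xi,E\rangle-b_\Omega(E,\mathcal S\xi)=\frac12\int_\Gamma\xi\cdot E-\int_\Gamma(\mathbf n\times E)(x)\cdot{\rm p.v.}\!\int_\Gamma\nabla_xG_k(x-y)\times\xi(y).$$

These are the usual single and double layer terms. The volume integral is only a device for the analysis.

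**Lemma 3.** *Let (A1)–(A3) hold. Problem 1 has at most one solution, and for any solution, $E$ and $E^s=w^+$ solve (1)–(5).*

*Proof.* Put $u=w^-+E^i$. By (7), equation (8) with $v=0$ reads $\langle\bar\xi,u\rangle=iM(\gamma_Nu,\xi)$. For $\xi=\gamma_Nu$, the left-hand side equals $b_\Omega(\bar u,u)$ and is real. Hence $M(\gamma_Nu,\gamma_Nu)=0$, and $M(\gamma_Nu,\cdot)=0$ by the Cauchy–Schwarz inequality. Thus $u\times\mathbf n=0$, and (A3) gives $u=0$.

With $w^-=-E^i$, the first identity in (6) is (3). The second, combined with (8) for $\xi=0$, gives

$$a(E,v)+b_{\Omega^+}(w^+,v)=\int_\Omega J\cdot v+b_\Omega(E^i,v).$$

This is the weak form of (1), (2), and (4). For zero data, (A2) implies $E=0$, and then $\lambda=0$ by (8). ∎

## 3. The energy argument

### 3.1. Static fields

Let $\mathcal G$ and $\mathcal C$ be the curl-free and the divergence-free fields in $L^2(\mathbb R^3)^3$. They are orthogonal complements. Let $P$ be the orthogonal projection onto $\mathcal G$, and let $Q$ be multiplication by $1_\Omega$. Both leave the closed subspace

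$$\mathcal L=\{F\in L^2(\mathbb R^3)^3:\ \operatorname{div}F=0\text{ and }\operatorname{curl}F=0\text{ in }\mathbb R^3\setminus\Gamma\}$$

invariant. Being self-adjoint, they commute with the orthogonal projection $\Pi$ onto $\mathcal L$. In particular, $\mathcal L=\mathcal L_{\rm e}\oplus\mathcal L_{\rm m}$ with $\mathcal L_{\rm e}=\mathcal L\cap\mathcal G$ and $\mathcal L_{\rm m}=\mathcal L\cap\mathcal C$.

Every $F\in\mathcal L$ is generated by sources on $\Gamma$:

$$F=-\nabla G_0*\operatorname{div}F+\operatorname{curl}G_0*\operatorname{curl}F.\tag{9}$$

The map $q\mapsto\nabla G_0*q$ is an isomorphism from $H^{-1/2}(\Gamma)$ onto $\mathcal L_{\rm e}$. The map $\rho\mapsto\operatorname{curl}G_0*\rho$ is an isomorphism from $\{\rho\in Y:\operatorname{div}\rho=0\}$ onto $\mathcal L_{\rm m}$. Away from $\Gamma$, the kernels in (9) are smooth and decay like $|x|^{-2}$. Dominated convergence therefore shows, for every neighborhood $O$ of $\Gamma$, that

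$$F_n\rightharpoonup0\text{ in }\mathcal L\quad\Longrightarrow\quad\|F_n\|_{\mathbb R^3\setminus O}\to0.\tag{10}$$

Define self-adjoint operators $T_{\rm e}$ on $\mathcal L_{\rm e}$ and $T_{\rm m}$ on $\mathcal L_{\rm m}$ by $(TF,F')=(F,F')_\Omega$. They measure the part of the energy that lies in $\Omega$. Green's formula gives

$$T_{\rm e}\nabla G_0*q=\nabla G_0*(\tfrac12+K')q,$$

where $K'$ is the adjoint double layer operator of the Laplacian. The essential spectrum of $\frac12+K'$ on $H^{-1/2}(\Gamma)$ is a compact subset of $(0,1)$ [SW01, Cos07]. We denote its minimum and maximum by $\sigma_-$ and $\sigma_+$.

**Lemma 4.** *The essential spectrum of $T_{\rm m}$ is the image of that of $T_{\rm e}$ under $s\mapsto1-s$.*

*Proof.* We use Halmos' argument for two projections [Hal69]; see [CDS12] for a related result on volume integral operators. On $\mathcal L_{\rm e}\oplus\mathcal L_{\rm m}$, the projection $Q$ has diagonal blocks $T_{\rm e},T_{\rm m}$ and off-diagonal blocks $C,C^*$. From $Q^2=Q$ we obtain

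$$CC^*=T_{\rm e}(1-T_{\rm e}),\qquad C^*C=T_{\rm m}(1-T_{\rm m}),\qquad T_{\rm e}C=C(1-T_{\rm m}).$$

By the polar decomposition of $C$, the operator $T_{\rm e}$ on $(\ker C^*)^\perp$ is unitarily equivalent to $1-T_{\rm m}$ on $(\ker C)^\perp$. It remains to show that both kernels are finite dimensional.

For $\ker C^*$, this holds because $0$ and $1$ are not in the essential spectrum of $T_{\rm e}$. The space $\ker C$ is spanned by the fields $F\in\mathcal L_{\rm m}$ that vanish on one side of $\Gamma$. Such a field is curl-free on the other side. If it is a gradient $\nabla p$ there, we extend $p$ across $\Gamma$ and find $\|F\|^2=(F,\nabla p)=0$. Hence $\dim\ker C$ is at most the sum of the first Betti numbers of $\Omega$ and $\Omega^+$. ∎

### 3.2. The critical sets

For $0<s_1\le s_2<1$ and $t_1,t_2\in\mathbb C$, put

$$y=-(1-s_1)t_1-(1-s_2)t_2,\qquad r=\sqrt{s_1}\,|t_1|+\sqrt{s_2}\,|t_2|,$$

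and define

$$\mathcal N(s_1,s_2)=\{t_1+t_2:\ y\text{ is real and }y\ge r^2\}.\tag{11}$$

The critical sets of $\Gamma$ are

$$\mathcal N_{\rm e}=\mathcal N(\sigma_-,\sigma_+),\qquad\mathcal N_{\rm m}=\mathcal N(1-\sigma_+,1-\sigma_-).$$

**Lemma 5.** *The set $\mathcal N=\mathcal N(s_1,s_2)$ is compact and convex, and it contains $0$. Moreover:*

*(a) $\operatorname{Re}(e^{i\varphi}z)\le s_2/(4\cos\varphi)$ for all $z\in\mathcal N$ and $|\varphi|<\pi/2$.*

*(b) $\mathcal N\cap\mathbb R=[-(1-s_1)/s_1,\ \delta(s_1,s_2)]$, where*

$$\delta(s_1,s_2)=\frac{(\sqrt{s_2}-\sqrt{s_1})^2}{4(1-\sqrt{s_1s_2})}.$$

*(c) If $s_1=s_2$, then $\mathcal N\subset\mathbb R$.*

*Proof.* The constraints in (11) are closed and convex, and they imply $r^2\le y\le r/\sqrt{s_1}$. This proves the first claim. Let $z=t_1+t_2\in\mathcal N$.

(a) Since $z=s_1t_1+s_2t_2-y$, we have $\operatorname{Re}(e^{i\varphi}z)\le\sqrt{s_2}\,r-r^2\cos\varphi$. Now maximize over $r$.

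(b) Put $g=\sqrt{s_2}-\sqrt{s_1}$. A direct computation, which amounts to a rescaling of the two coupled equations as in [Fer23], gives

$$(1-\sqrt{s_1s_2})\,z=g\,(\sqrt{s_2}\,t_2-\sqrt{s_1}\,t_1)-y.$$

The real part of the right-hand side is at most $gr-r^2\le g^2/4$. Equality holds for real $t_1\le0\le t_2$ with $r=g/2$ and $y=r^2$. Such a pair exists by continuity: on the segment $r=g/2$, we have $y\le0$ at $t_1=0$ and $y\ge r^2$ at $t_2=0$.

For the lower bound, set $\theta=1/(1-s_1)$. Then $-z=-\sum_j(1+\theta(1-s_j))t_j-\theta y$. Hence

$$-\operatorname{Re}z\le2r/\sqrt{s_1}-\theta r^2\le(1-s_1)/s_1.$$

Equality holds for $t_1=-(1-s_1)/s_1$ and $t_2=0$.

(c) In this case $y=-(1-s_1)z$. ∎

We say that a coefficient $\alpha\in L^\infty(\Omega;\mathbb C^{3\times3})$ *avoids* $\mathcal N$ if there are $\varphi\in\mathbb R$, $c>0$, and a neighborhood $O$ of $\Gamma$ such that

$$\operatorname{Re}(e^{i\varphi}\alpha)\ge c\ \text{ in }\Omega,\qquad\operatorname{Re}(e^{i\varphi}\alpha)\ge\kappa+c\ \text{ in }\Omega\cap O,\tag{12}$$

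where $\kappa=\max_{z\in\mathcal N}\operatorname{Re}(e^{i\varphi}z)\ge0$. The inequalities are meant almost everywhere and in the sense of Hermitian parts. Our material condition is

**(A4)** $\varepsilon$ avoids $\mathcal N_{\rm e}$, and $\nu$ avoids $\mathcal N_{\rm m}$.

By separation of convex sets, a scalar constant avoids $\mathcal N$ exactly when it does not belong to $\mathcal N$. By Lemma 5(a) with $\varphi=0$, condition (A4) holds on every Lipschitz domain if

$$\operatorname{Re}\varepsilon,\ \operatorname{Re}\nu\ge c>0\ \text{ in }\Omega,\qquad\operatorname{Re}\varepsilon,\ \operatorname{Re}\nu\ge\tfrac14\ \text{ near }\Gamma.\tag{13}$$

### 3.3. The basic estimate

The next lemma takes the place of the Gårding inequality in [EES18].

**Lemma 6.** *Let $(\mathcal W,T,\mathcal N)$ be either $(\mathcal G,T_{\rm e},\mathcal N_{\rm e})$ or $(\mathcal C,T_{\rm m},\mathcal N_{\rm m})$, and let $\alpha$ avoid $\mathcal N$. Suppose that $W_n\in\mathcal W$ and $U_n\in\mathcal W\cap\mathcal L$ converge weakly to zero and satisfy*

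$$(\alpha W_n,W_n)_\Omega-(U_n,W_n)\to0,\qquad\|U_n\|^2+(U_n,W_n)_{\Omega^+}\to0.\tag{14}$$

*Then $\|W_n\|_\Omega+\|U_n\|\to0$.*

*Proof.* It suffices to find a subsequence with this property inside any given subsequence. We may therefore assume that all bounded numerical sequences below converge.

Put $F_n=\Pi W_n\in\mathcal W\cap\mathcal L$, so that $F_n\rightharpoonup0$. Since $\Pi$ commutes with $Q$,

$$(U_n,W_n)=(U_n,F_n),\qquad(U_n,W_n)_{\Omega^+}=(U_n,(1-T)F_n),\qquad\|F_n\|_\Omega^2=(W_n,F_n)_\Omega.$$

Let $d=\lim\|W_n\|^2_{\Omega\cap O}$, with $O$ from (12). The last identity and (10) give $\|F_n\|_\Omega^2\le\|W_n\|_{\Omega\cap O}\|F_n\|_\Omega+o(1)$. Hence

$$\lim\,(TF_n,F_n)\le d.\tag{15}$$

Let $s_1\le s_2$ be the extreme points of the essential spectrum of $T$. By Lemma 4, $\mathcal N=\mathcal N(s_1,s_2)$. Set $\tilde T=f(T)$ with $f(s)=\min\{\max\{s,s_1\},s_2\}$. Since $f(s)=s$ on the essential spectrum, $T-\tilde T$ is compact, and $(T-\tilde T)F_n\to0$. Since $s_1\le\tilde T\le s_2$, there are positive semidefinite operators $A_1,A_2$ with

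$$A_1+A_2=1,\qquad s_1A_1+s_2A_2=\tilde T.$$

Define

$$t_j=\lim\,(U_n,A_jF_n),\qquad x_j=s_j\lim\,(A_jF_n,F_n),\qquad y_j=\lim\,(A_jU_n,U_n).$$

Then (14) becomes

$$\lim\,(\alpha W_n,W_n)_\Omega=t_1+t_2,\qquad y:=y_1+y_2=\lim\|U_n\|^2=-\sum_j(1-s_j)t_j.$$

By (15), $x_1+x_2\le d$. Two applications of the Cauchy–Schwarz inequality give

$$\sum_j\sqrt{s_j}\,|t_j|\le\sum_j\sqrt{x_jy_j}\le\sqrt{d\,y}.$$

If $d>0$, the pair $(t_1/d,t_2/d)$ thus satisfies the constraint in (11), so $(t_1+t_2)/d\in\mathcal N$. If $d=0$, then $t_1=t_2=0$. In both cases, (12) yields

$$c\lim\|W_n\|_\Omega^2+\kappa d\le\operatorname{Re}\big(e^{i\varphi}(t_1+t_2)\big)\le\kappa d.$$

Hence $\|W_n\|_\Omega\to0$. Then $d=0$, so $t_1=t_2=0$ and $y=0$. ∎

## 4. Galerkin approximation

A sequence of finite dimensional subspaces $X_n\subset X$, $Y_n\subset Y$ is called *admissible* if it has three properties.

1. Every element of $X\times Y$ is a limit of elements of $X_n\times Y_n$.
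2. If $E_n\in X_n$ and $E_n\rightharpoonup0$ in $X$, there are $p_n\in H^1(\Omega)$ with $\nabla p_n\in X_n$ and $\|E_n-\nabla p_n\|_\Omega\to0$.
3. If $\lambda_n\in Y_n$ and $\lambda_n\rightharpoonup0$ in $Y$, there are $\rho_n\in Y_n$ with $\operatorname{div}\rho_n=0$ and $\|\lambda_n-\rho_n\|_{H^{-1}}\to0$.

Properties 2 and 3 are forms of Kikuchi's discrete compactness [Kik89]. They pass to subsequences, and they impose no relation between $X_n$ and $Y_n$.

Admissible sequences exist on every Lipschitz domain. Choose orthonormal bases of $\nabla H^1(\Omega)\subset X$, of $\ker\operatorname{div}\subset Y$, and of their orthogonal complements, and use the first $n$ elements of each. The orthogonal projections then serve as $\nabla p_n$ and $\rho_n$. Indeed, the errors are bounded by $\|RE_n\|_\Omega$ and $\|L\operatorname{div}\lambda_n\|_{H^{-1}}$, which tend to zero.

**Problem 7** (Discrete problem). *Find $(E_n,\lambda_n)\in X_n\times Y_n$ such that (8) holds for all $(v,\xi)\in X_n\times Y_n$.*

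We denote the inf-sup constant of $\mathcal B$ on $X_n\times Y_n$ by $\beta_n$. The next lemma identifies the principal part of $\mathcal B$.

**Lemma 8.** *Let (A1) hold and let $M$ be compact. Let $z_n\in H(\operatorname{curl},\mathbb R^3)$, $p_n\in H^1(\mathbb R^3)$, and $\rho_n,\zeta_n\in Y$ converge weakly to zero, with*

$$\|z_n\|_\Omega\to0,\qquad\operatorname{div}\rho_n=0,\qquad\|\zeta_n\|_{H^{-1}}\to0.$$

*Put $E_n=(z_n+\nabla p_n)|_\Omega$ and $\lambda_n=\rho_n+\zeta_n$, and define*

$$W_n^{\rm m}=\operatorname{curl}z_n,\quad U_n^{\rm m}=\operatorname{curl}G_0*\rho_n,\quad W_n^{\rm e}=k\nabla p_n,\quad U_n^{\rm e}=k^{-1}\nabla G_0*\operatorname{div}\zeta_n.$$

*Then, up to terms that tend to zero,*

$$\begin{aligned}
\mathcal B(E_n,\lambda_n;z_n,0)&=(\nu W_n^{\rm m},W_n^{\rm m})_\Omega-(U_n^{\rm m},W_n^{\rm m}),\\
\mathcal B(E_n,\lambda_n;0,\rho_n)&=\|U_n^{\rm m}\|^2+(W_n^{\rm m},U_n^{\rm m})_{\Omega^+},\\
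-\mathcal B(E_n,\lambda_n;\nabla p_n,0)&=(\varepsilon W_n^{\rm e},W_n^{\rm e})_\Omega-(U_n^{\rm e},W_n^{\rm e}),\\
-\mathcal B(E_n,\lambda_n;0,\zeta_n)&=\|U_n^{\rm e}\|^2+(W_n^{\rm e},U_n^{\rm e})_{\Omega^+}.
\end{aligned}\tag{16}$$

*Proof.* We drop the index $n$ and write $q=\operatorname{div}\zeta=\operatorname{div}\lambda$. The terms with $M$ tend to zero by compactness. Since $\operatorname{curl}U^{\rm m}=\rho$ and $-k\operatorname{div}U^{\rm e}=q$, integration by parts gives

$$\langle\rho,\bar z\rangle=(U^{\rm m},W^{\rm m}),\qquad\langle\rho,G_0*\bar\rho\rangle=\|U^{\rm m}\|^2,$$

$$\langle q,\bar p\rangle=(U^{\rm e},W^{\rm e}),\qquad\langle q,G_0*\bar q\rangle=k^2\|U^{\rm e}\|^2.$$

We first check that the mixed terms disappear. Clearly $\langle\rho,\nabla\bar p\rangle=0$. Next, write $z=Rz+\nabla\phi$ in $\Omega$. By Rellich's theorem $\|Rz\|_\Omega\to0$, so $\|\nabla\phi\|_\Omega\to0$. Therefore

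$$|\langle\zeta,\bar z\rangle|\le C\|\zeta\|_{H^{-1}}\|Rz\|_{H^1(\Omega)}+C\|\zeta\|_Y\|\nabla\phi\|_\Omega\to0.$$

Consequently,

$$\langle\lambda,\bar z\rangle=(U^{\rm m},W^{\rm m})+o(1),\qquad\langle\lambda,\nabla\bar p\rangle=-(U^{\rm e},W^{\rm e}).$$

Moreover, $a(E,\bar z)=(\nu W^{\rm m},W^{\rm m})_\Omega+o(1)$ and $a(E,\nabla\bar p)=-(\varepsilon W^{\rm e},W^{\rm e})_\Omega+o(1)$. This proves the first and third identities.

By (F3), $\mathcal S\bar\rho=G_0*\bar\rho+o(1)$ in $H^1_{\rm loc}$, and $\mathcal S\bar\rho\to0$ in $L^2_{\rm loc}$. Since $\zeta\to0$ in $H^{-1}$, we obtain, up to $o(1)$,

$$\langle\lambda,\mathcal S\bar\rho\rangle=\|U^{\rm m}\|^2,\qquad\langle\bar\rho,E\rangle=(W^{\rm m},U^{\rm m}),\qquad b_\Omega(E,\mathcal S\bar\rho)=(W^{\rm m},U^{\rm m})_\Omega.$$

These combine to the second identity.

Again by (F3), $\mathcal S\bar\zeta=k^{-2}\nabla G_0*\bar q+o(1)$ in $H_{\rm loc}(\operatorname{curl})$. Hence, up to $o(1)$,

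$$\langle\lambda,\mathcal S\bar\zeta\rangle=-\|U^{\rm e}\|^2,\qquad\langle\bar\zeta,E\rangle=-(W^{\rm e},U^{\rm e}),\qquad b_\Omega(E,\mathcal S\bar\zeta)=-(W^{\rm e},U^{\rm e})_\Omega.$$

This gives the fourth identity. ∎

**Theorem 9** (Stability and quasi-optimality). *Let (A1)–(A4) hold. Then Problem 1 has a unique solution $(E,\lambda)$. For every admissible sequence, $\liminf\beta_n>0$. For all large $n$, Problem 7 is uniquely solvable, and*

$$\|E-E_n\|_X+\|\lambda-\lambda_n\|_Y\le C\Big(\inf_{v\in X_n}\|E-v\|_X+\inf_{\xi\in Y_n}\|\lambda-\xi\|_Y\Big),\tag{17}$$

*with $C$ independent of $n$ and of the data.*

*Proof.* Suppose that $\liminf\beta_n=0$. Along a subsequence, there are $(E_n,\lambda_n)\in X_n\times Y_n$ of norm one such that

$$\mathcal B(E_n,\lambda_n;v_n,\xi_n)\to0\quad\text{for every bounded sequence }(v_n,\xi_n)\in X_n\times Y_n.\tag{18}$$

We may assume that $(E_n,\lambda_n)$ converges weakly. By property 1 and (18), the limit solves Problem 1 with zero data. By Lemma 3, it is zero.

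Properties 2 and 3 provide splittings $E_n=z_n+\nabla p_n$ and $\lambda_n=\rho_n+\zeta_n$ within the discrete spaces, with $\|z_n\|_\Omega\to0$ and $\|\zeta_n\|_{H^{-1}}\to0$. We normalize $p_n$ to have mean zero. Since $\operatorname{curl}z_n=\operatorname{curl}E_n$ and $\operatorname{div}\zeta_n=\operatorname{div}\lambda_n$, all four components converge weakly to zero. We extend $z_n$ and $p_n$ by (F1), so that Lemma 8 applies.

The four test functions in (16) are bounded and belong to the discrete spaces. By (18), all four right-hand sides tend to zero. After complex conjugation of the second and fourth, we obtain (14) twice: for $(\nu,W_n^{\rm m},U_n^{\rm m})$ and for $(\varepsilon,W_n^{\rm e},U_n^{\rm e})$. Lemma 6 gives

$$\|\operatorname{curl}z_n\|_\Omega+\|\nabla p_n\|_\Omega+\|U_n^{\rm m}\|+\|U_n^{\rm e}\|\to0.$$

Thus $E_n\to0$ in $X$. Also $\rho_n=\operatorname{curl}U_n^{\rm m}$ and $\operatorname{div}\zeta_n=-k\operatorname{div}U_n^{\rm e}$ tend to zero in $H^{-1}$, so $\lambda_n\to0$ in $Y$. This contradicts the normalization.

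For large $n$, the discrete solutions therefore exist and are bounded. By property 1, any weak limit solves Problem 1, and Lemma 3 gives uniqueness. Galerkin orthogonality and the bound on $\beta_n$ imply (17) in the usual way. ∎

## 5. Necessity of the material condition

We now show that the critical sets cannot be made smaller. Enriching Galerkin spaces by a singular sequence is a familiar device in the study of spectral pollution; see, e.g., [LS04].

**Theorem 10.** *Let (A1) hold and let $M$ be compact. Suppose that, near $\Gamma$, either $\varepsilon$ is a scalar constant in $\mathcal N_{\rm e}$ or $\nu$ is a scalar constant in $\mathcal N_{\rm m}$. Then every admissible sequence $(X_n^0,Y_n^0)$ can be enlarged, by at most one function in each space, to an admissible sequence with $\beta_n\to0$.*

*Proof.* Let $\alpha$ be the constant in question, and let $T,s_1,s_2$ be the associated operator and the extreme points of its essential spectrum. Write $\alpha=t_1+t_2$ with $y\ge r^2$ as in (11).

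*Step 1: static fields.* Choose an orthonormal system $e_l^j$, $j=1,2,3$, $l\in\mathbb N$, in the domain of $T$, such that $(T-s_j)e_l^j\to0$ as $l\to\infty$ for $j=1,2$. In the electric case we also require $\langle\operatorname{div}e_l^j,1\rangle=0$. This is possible because the spectral subspaces of all neighborhoods of $s_1$ and $s_2$ are infinite dimensional.

Choose $x_1,x_2\ge0$ with $x_1+x_2=1$ and $rx_j=\sqrt{s_j}\,|t_j|$. With $\operatorname{sgn}t=t/|t|$ and $\operatorname{sgn}0=0$, set

$$F_l=\sum_{j=1}^2\sqrt{x_j/s_j}\;e_l^j,\qquad U_l=\sum_{j=1}^2r\sqrt{x_j}\,\operatorname{sgn}(t_j)\,e_l^j+\sqrt{y-r^2}\;e_l^3.$$

Both sequences converge weakly to zero, and

$$\|F_l\|_\Omega^2\to1,\qquad(U_l,F_l)=\alpha,\qquad\|U_l\|^2=y,\qquad(U_l,F_l)_{\Omega^+}\to-y.\tag{19}$$

*Step 2: a singular sequence.* Let $\chi$ be a smooth cut-off function equal to one near $\overline\Omega$. In the electric case, set

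$$p_l=-k^{-1}\chi\,G_0*\operatorname{div}F_l,\qquad\zeta_l=-kL\operatorname{div}U_l,\qquad z_l=0,\qquad\rho_l=0.$$

In the magnetic case, set

$$z_l=\chi\,G_0*\operatorname{curl}F_l,\qquad\rho_l=\operatorname{curl}U_l,\qquad p_l=0,\qquad\zeta_l=0.$$

By (F2) and (F3), the assumptions of Lemma 8 hold. By (9), (10), and (F3), the relevant fields in that lemma are $W_l=F_l+o(1)$ in $L^2(\mathbb R^3)$ and $U_l$. By (10), only the value of the coefficient near $\Gamma$ matters in the limit. For $\hat E_l=(z_l+\nabla p_l)|_\Omega$ and $\hat\lambda_l=\rho_l+\zeta_l$, the relations (16) and (19) now give

$$\mathcal B(\hat E_l,\hat\lambda_l;\hat E_l,0)\to0,\qquad\mathcal B(\hat E_l,\hat\lambda_l;0,\hat\lambda_l)\to0.\tag{20}$$

Moreover, $\liminf\|\hat E_l\|_X>0$. The norms $\|\hat\lambda_l\|_Y$ are bounded away from zero if $y>0$, and $\hat\lambda_l=0$ if $y=0$.

*Step 3: enrichment.* Since $(\hat E_l,\hat\lambda_l)\rightharpoonup0$ and the spaces are finite dimensional, we can choose $l=l(n)\ge n$ with two properties. The orthogonal projections of $\hat E_l$ onto $X_n^0$ and of $\hat\lambda_l$ onto $Y_n^0$ have norm at most $1/n$. The functional $\mathcal B(\hat E_l,\hat\lambda_l;\cdot)$ has norm at most $1/n$ on $X_n^0\times Y_n^0$. Set

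$$X_n=X_n^0+\operatorname{span}\{\hat E_{l(n)}\},\qquad Y_n=Y_n^0+\operatorname{span}\{\hat\lambda_{l(n)}\}.$$

For large $n$, every $v\in X_n$ has the form $v^0+\tau\hat E_{l(n)}$ with $v^0\in X_n^0$ and $\|v^0\|_X+|\tau|\le C\|v\|_X$. The same holds in $Y_n$. Together with (20), this shows $\beta_n\to0$.

Finally, if $v_n\rightharpoonup0$ in $X_n$, the components $v_n^0$ also converge weakly to zero. The added function is either a gradient or tends to zero in $L^2(\Omega)$. Hence property 2 is inherited from $X_n^0$. Property 3 follows in the same way, and property 1 is clear. ∎

Combining Theorems 9 and 10 gives the announced characterization.

**Corollary 11.** *Let (A1)–(A3) hold, and let $\varepsilon$ and $\nu$ be scalar constants. Then $\liminf\beta_n>0$ for every admissible sequence if and only if $\varepsilon\notin\mathcal N_{\rm e}$ and $\nu\notin\mathcal N_{\rm m}$.*

For critical materials, stability thus cannot follow from approximation and discrete compactness alone. Theorem 10 does not assert that the standard spaces themselves fail.

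## 6. Error estimates for a FEM-BEM discretization

We now assume that

**(A5)** $\Omega$ is a Lipschitz polyhedron, $\mathcal T$ is a conforming tetrahedral mesh of $\Omega$, and $\mathcal E$ is a conforming triangulation of the faces of $\Gamma$. The shape-regularity constants of both meshes are at most $\eta$.

The meshes may be locally refined and are independent of each other. Let $h$ be the largest element diameter in either mesh. Let $X_h$ be the Nédélec space of the first kind of order $m\ge1$ on $\mathcal T$. Let $Y_h$ be the Raviart–Thomas space of order $m'\ge1$ on $\mathcal E$. Order one corresponds to Whitney and Rao–Wilton–Glisson elements. We use two known results, whose constants depend only on $\Omega,\eta,m,m'$.

**(F4)** There are projections $\pi_h$ onto $X_h$ that are uniformly bounded in $L^2(\Omega)^3$ and map $\nabla H^1(\Omega)$ into itself. They satisfy

$$\|v-\pi_hv\|_X\le Ch^s\big(\|v\|_{H^s(\Omega)}+\|\operatorname{curl}v\|_{H^s(\Omega)}\big),\qquad0\le s\le m.$$

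These are the smoothed commuting projections of [CW08].

**(F5)** Let $\xi=\mathbf n\times Z|_\Gamma$ with $Z\in H^1(\Omega)^3$ and $\operatorname{div}\xi\in\operatorname{div}Y_h$. Then the Raviart–Thomas interpolant $I_h\xi\in Y_h$ is well defined, and

$$\operatorname{div}I_h\xi=\operatorname{div}\xi,\qquad\|\xi-I_h\xi\|_{L^2(\Gamma)}\le Ch^{1/2}\|Z\|_{H^1(\Omega)};$$

see [HS02] and [BH03, Section 8].

**Lemma 12.** *Every sequence of such spaces with fixed $\eta,m,m'$ and $h\to0$ is admissible.*

*Proof.* Smooth fields are dense in $X$, and their traces $v\times\mathbf n$ are dense in $Y$. Property 1 therefore follows from (F4) and from the convergence of Raviart–Thomas interpolation in $H(\operatorname{div}_\Gamma,\Gamma)\subset Y$.

Let $E_h\in X_h$ converge weakly to zero. Then $\pi_h(E_h-RE_h)$ is a gradient in $X_h$. It differs from $E_h$ by $\pi_hRE_h$, which tends to zero in $L^2(\Omega)$ by Rellich's theorem. This is property 2.

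Let $\lambda_h\in Y_h$ converge weakly to zero, and put $\zeta_h=I_hL\operatorname{div}\lambda_h$. By (F2) and (F5), $\zeta_h\to0$ in $L^2(\Gamma)$, and $\lambda_h-\zeta_h\in Y_h$ is divergence-free. This is property 3. ∎

**Theorem 13** (Quasi-optimality of the FEM-BEM coupling). *Let (A1)–(A5) hold; recall that (13) implies (A4). There are $h_0>0$ and $C>0$ such that, for all pairs of meshes with $h\le h_0$, the Galerkin solution $(E_h,\lambda_h)\in X_h\times Y_h$ exists, is unique, and satisfies*

$$\|E-E_h\|_X+\|\lambda-\lambda_h\|_Y\le C\Big(\inf_{v_h\in X_h}\|E-v_h\|_X+\inf_{\xi_h\in Y_h}\|\lambda-\xi_h\|_Y\Big).$$

*The constants depend only on $\Omega,k,\varepsilon,\nu,M,\eta,m,m'$. In particular, the method converges without any additional regularity of the solution.*

*Proof.* It suffices to bound the inf-sup constants from below, uniformly for $h\le h_0$. If this were impossible, there would be pairs of meshes with $h\le1/n$ and inf-sup constant at most $1/n$. By Lemma 12, they would form an admissible sequence, contradicting Theorem 9. ∎

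**Corollary 14.** *In addition, let $\mathcal E=\mathcal T|_\Gamma$ and $m'=m$. Put $H=\nu\operatorname{curl}E$. If $E$, $\operatorname{curl}E$, $H$, and $\operatorname{curl}H$ belong to $H^s(\Omega)^3$ for some $0<s\le m$, then*

$$\|E-E_h\|_X+\|\lambda-\lambda_h\|_Y=O(h^s).$$

*Proof.* Equation (8) with $\xi=0$ shows that $H\in X$ and $\lambda=H\times\mathbf n$. Apply Theorem 13 with $v_h=\pi_hE$ and $\xi_h=(\pi_hH)\times\mathbf n\in Y_h$, and use (F4). ∎

Since $w^+$ depends continuously on $(E,\lambda)$, the same bounds hold for the scattered field in $H(\operatorname{curl})$ on bounded subsets of $\Omega^+$.

## 7. Illustration by examples

We spell out the material condition in some typical situations, assuming (A1)–(A3).

### 7.1. Dielectrics and conductors

For a non-magnetic scatterer, $\nu=1$. Condition (13) then holds for every bounded permittivity tensor with $\operatorname{Re}\varepsilon\ge1/4$. The coupling boundary may be the surface of the scatterer, and the contrast and the losses may be arbitrarily large.

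For a complex constant $\alpha$, take $\varphi=-\arg\sqrt\alpha$ in Lemma 5(a), with the principal square root. Then $\cos\varphi\,\operatorname{Re}(e^{i\varphi}\alpha)=(\operatorname{Re}\sqrt\alpha)^2$. On every Lipschitz domain it therefore suffices that

$$\operatorname{Re}\sqrt\varepsilon\ge\tfrac12,\qquad\operatorname{Re}\sqrt\nu\ge\tfrac12.$$

This includes lossy metals with negative $\operatorname{Re}\varepsilon$ and sufficiently large $\operatorname{Im}\varepsilon$.

### 7.2. Coupling boundary in free space

If $\varepsilon=\nu=1$ near $\Gamma$, then (13) only asks for uniformly positive real parts. Scatterers of arbitrary permeability are thus covered once they are enclosed by a fixed layer of vacuum. The layer may be bounded by any Lipschitz polyhedron.

### 7.3. Homogeneous lossless scatterers

For real constants, Lemma 5(b) and Corollary 11 give the exact condition

$$\varepsilon\notin\Big[-\frac{1-\sigma_-}{\sigma_-},\ \delta(\sigma_-,\sigma_+)\Big],\qquad\frac1\mu\notin\Big[-\frac{\sigma_+}{1-\sigma_+},\ \delta(1-\sigma_+,1-\sigma_-)\Big].$$

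Both right endpoints are smaller than $1/4$. Sufficiently negative permittivities are allowed as well, without any symmetry of the meshes. If $\Gamma$ is of class $C^2$, then $K'$ is compact, $\sigma_\pm=1/2$, and $\mathcal N_{\rm e}=\mathcal N_{\rm m}=[-1,0]$. The restriction on positive coefficients is thus caused by the singularities of $\Gamma$ alone.

## 8. Conclusions

The non-symmetric coupling for time-harmonic Maxwell scattering is quasi-optimal on Lipschitz polyhedra, with no compatibility condition between the finite and the boundary elements. After a Hodge-type splitting, the energy argument of the scalar theory applies once to the magnetic and once to the electric part. For homogeneous scatterers, the resulting material condition is also necessary within the class of discretely compact approximations.

The proof does not quantify $h_0$ or the dependence of the constants on $k$. It also does not decide how the standard spaces behave for materials inside the critical sets.
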